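# The Minimax Regret of Contextual Search in Principal-Agent Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal offers linear contracts to an agent for $T$ rounds. In each round the agent has at most $n$ actions. Their rewards are known, and their costs are an unknown linear function of $d$-dimensional contexts. Feng, Ma, Peng and Wan (2025) introduced this generalization of contextual pricing. Their results place its Stackelberg regret between $\Omega(T^{1/2-1/(2d)})$ and $T^{1-\Theta(1/d)}$. We close this gap up to logarithmic factors, for every fixed $d\ge2$ and every $n\ge3$. The minimax regret is $\tilde\Theta(T^{1/4})$ for $d=2$, and
$$\tilde\Theta\Big(\min\big\{(nT)^{\frac{d-1}{2d}},\ T^{\frac{d-1}{2d-1}}\big\}\Big)\qquad\text{for }d\ge3.$$
We also give a polynomial-time policy with regret $\tilde O(d\sqrt T)$. Our policies exploit unbalanced payoffs, as does the conservative testing that Feng, Tang and Xu (2022) developed for Bayesian recommendation.

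## 1. Introduction

Many online platforms pay for work by giving up a share of the revenue it creates. The best share depends on the worker's cost of effort. The platform does not observe this cost, and it varies from task to task.

**Example 1 (Freelance marketplaces).** A job can be completed at several service levels, each with a known price to the client. The platform sets the freelancer's commission and sees which level he delivers. It knows the features of each level, such as length and turnaround time, but not what they cost him.

Feng, Ma, Peng and Wan (2025) model such applications as *contextual search in principal-agent games*. If the agent can only work or decline, the problem is contextual pricing, and the regret is doubly logarithmic in $T$. With three actions, an action may be *degenerate*: no contract induces it, so the principal cannot measure its cost. They show that degeneracy forces regret $\Omega(T^{1/2-1/(2d)})$. Their upper bound, proved for a more demanding benchmark, is $T^{1-\Theta(1/d)}$. As $d$ grows, the first exponent tends to $1/2$ and the second to $1$. This paper determines the correct rate.

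### 1.1. Our Contributions and Techniques

We study the model with observed rewards and unknown costs. Table 1 lists the results.

| Setting | Upper bound | Lower bound |
|---|---|---|
| Previously known | $T^{1-\Theta(1/d)}$ | $\Omega(T^{(d-1)/(2d)})$ |
| $d=2$, any $n\ge3$ | $\tilde O(T^{1/4})$ | $\Omega(T^{1/4})$ |
| $d\ge3$, $3\le n\le T^{1/(2d-1)}$ | $\tilde O((nT)^{(d-1)/(2d)})$ | $\Omega((nT)^{(d-1)/(2d)})$ |
| $d\ge3$, larger $n$ | $\tilde O(T^{(d-1)/(2d-1)})$ | $\Omega(T^{(d-1)/(2d-1)})$ |

*Table 1. Stackelberg regret. The last three rows are Theorems 1 and 2. Constants depend on $d$, and $\tilde O$ hides a factor $\log^2(nT)$.*

**Upper bound.** Our policy shares its use of unbalanced payoffs with the conservative recommendation policy of Feng, Tang and Xu (2022). That policy does not estimate the user's preferences. It tests target payoffs using a one-parameter family of schemes. Errors on one side of the user's threshold are cheap and errors on the other side are costly, so it searches from the cheap side and bounds the regret of each test separately.

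Our tests for contracts also form a one-parameter family. A *target* is a claim that share $x$ induces reward at least $y$. Posting $x$ to test the claim can cost a constant. We post a larger share $x+w$ instead, which depends on the target only through $x+y$. This test costs $O(w)$. It either reveals a prediction error, which can happen only logarithmically often, or refutes the target with margin of order $w^2$. A volume argument limits the number of refutations with large margin. Targets with small stakes are tested at random.

**Theorem (Informal).** *For a constant number of actions, the regret is $\tilde O(T^{1/2-1/(2d)})$.*

**Lower bound.** With many actions, several profitable opportunities can be hidden in one round, each needing its own test. For $d\ge3$ this makes the problem strictly harder than the known lower bound indicates.

**Theorem (Informal).** *Our dependence on both $n$ and $T$ is optimal up to logarithmic factors.*

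### 1.2. Related Work

First, our problem belongs to contextual search. Kleinberg and Leighton (2003) introduced conservative search for pricing with a fixed valuation. Cohen et al. (2020), Paes Leme and Schneider (2018) and Liu et al. (2021) treat linear contextual valuations. Recent extensions cover bilateral trade (Cosson et al. 2026) and two-sided markets (Feng, Ma, Peng and Wan 2026). We take the ellipsoid predictor from Cohen et al., and the use of the volume of an inflated set from Liu et al. The closest paper is Feng, Ma, Peng and Wan (2025). The problem, the role of degeneracy and the lower bound for constant $n$ are theirs.

Second, contracts have been learned without contexts, both from random outcomes (Zhu et al. 2023, Bacchiocchi et al. 2025, Ai et al. 2026) and from exact payoffs (Dütting et al. 2023). The fact that a slight overpayment costs little is standard in that literature. There the agent's actions are fixed, whereas here an adversary supplies new ones in every round. Indexing a monotone response curve by $x+y$ is the classical parametrization of Minty (1962).

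Third, our random tests follow the reduction from apple tasting to mistake-bounded learning of Helmbold et al. (2000). On their own they give regret of order $\sqrt T$. Going below $\sqrt T$ requires the relation between the cost of a test and its margin.

## 2. Preliminary

### 2.1. Basic Setup

Fix $d\ge2$, $n\ge3$ and $T\ge2$. Let $\mathbb B$ be the unit ball of $\mathbb R^d$ in the Euclidean norm $|\cdot|$. A vector $\theta^*\in\mathbb B$ is unknown to the principal (she). In each round $t$:

1. An adversary, who may use the history, reveals at most $n$ actions. Action $i$ has reward $r_i\in[0,1]$ and context $\mu_i\in\mathbb B$. Its cost $\langle\mu_i,\theta^*\rangle$ is hidden.
2. The principal posts a share $p_t\in[0,1]$.
3. The agent (he) takes an action $i_t$ maximizing $p_tr_i-\langle\mu_i,\theta^*\rangle$, breaking ties toward larger reward.
4. The principal observes $i_t$ and earns $(1-p_t)r_{i_t}$.

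**Remark 1.** The upper bounds need no further assumption on costs. The lower bound uses nonnegative costs and always offers a zero-cost action. If an outside option with zero reward is required, it can be added as one more action.

We drop the index $t$ when the round is clear. For $\theta\in\mathbb R^d$, let
$$g_i(x,\theta)=xr_i-\langle\mu_i,\theta\rangle .$$
A *best response of $\theta$ at $x$* is an action maximizing $g_i(x,\theta)$. Let $R_\theta(x)$ be the largest reward of such an action. The function $R_\theta$ is nondecreasing and right-continuous. If $b$ is a best response of $\theta$ at $x$, then for every action $a$ and share $p$,
$$g_b(p,\theta)-g_a(p,\theta)\ge(p-x)(r_b-r_a).\tag{1}$$

### 2.2. Stackelberg Regret and Benchmark

Let $\mathrm{OPT}_t(\theta)=\max_{x\in[0,1]}(1-x)R_\theta(x)$.

**Definition 1.** The *Stackelberg regret* of a policy is
$$\mathrm{REG}=\mathbb E\sum_{t=1}^T\big(\mathrm{OPT}_t(\theta^*)-(1-p_t)r_{i_t}\big).$$

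Let $K_t$ be the set of $\theta\in\mathbb B$ for which every action observed before round $t$ was a best response. It is compact and contains $\theta^*$. The *loss* of round $t$ is
$$\max_{\theta\in K_t}\mathrm{OPT}_t(\theta)-(1-p_t)r_{i_t}.$$
The loss is at most $1$ and is at least the regret of the round.

### 2.3. A Subroutine for Predicting the Agent

Fix three precision parameters:
$$\rho=\frac1{32T^2},\qquad \omega=\frac\rho4,\qquad \tau=\frac{\rho\omega}{n}.$$
For a share $z$, write $z^+=\min\{z+\rho,1\}$.

The principal maintains an ellipsoid $E$, initially $\mathbb B$, with center $\hat\theta$. Put $\|\nu\|_E=\max_{\theta\in E}\langle\nu,\theta-\hat\theta\rangle$. We call $E$ *thin* if its shortest semi-axis is at most $\omega$, and *thick* otherwise.

Write $\hat R=R_{\hat\theta}$ and $\hat V=\mathrm{OPT}(\hat\theta)$, and let $\hat x$ be a share attaining $\hat V$. Let $j(p)$ be a best response of $\hat\theta$ at $p$ with reward $\hat R(p)$. The *shortfall* of this prediction under $\theta$ is
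$$f_p(\theta)=\max_i g_i(p,\theta)-g_{j(p)}(p,\theta).$$
The function $f_p$ is nonnegative, convex and $2$-Lipschitz, and $f_p(\hat\theta)=0$.

> **Procedure 1: Update.** Suppose share $p$ was posted and action $i$ was observed. The round is a *surprise* if $\|\mu_i-\mu_j\|_E>\tau$ for some best response $j$ of $\hat\theta$ at $p$. In that case, replace $E$ by the smallest ellipsoid containing $\{\theta\in E:\langle\mu_i-\mu_j,\theta-\hat\theta\rangle\le0\}$. Otherwise keep $E$.

**Lemma 1.** *In every round, $K_t\subseteq E$. The number of surprises is at most $M=d(d+1)\ln(8d/\tau^2)$.*

This is the usual ellipsoid argument, and we include it in Appendix A. The next lemma describes all other rounds.

**Lemma 2.** *Suppose $p$ is posted in round $t$ and there is no surprise.*

*(a) $f_p(\theta)\le\tau$ for all $\theta\in K_{t+1}$.*

*(b) If $p=z^+$, the principal earns at least $(1-z)\hat R(z)-2\rho$.*

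*Proof.* Let $i$ be the observed action and $j=j(p)$. For $\theta\in K_{t+1}\subseteq E$,
$$0\le f_p(\theta)=g_i(p,\theta)-g_j(p,\theta)\le g_i(p,\hat\theta)-g_j(p,\hat\theta)+\tau\le\tau .$$
This proves (a). Taking $\theta=\theta^*$ also shows that, under $\hat\theta$, action $i$ is within $\tau$ of optimal at $p$.

Part (b) is trivial if $z+\rho\ge1$. Otherwise, apply (1) to $\hat\theta$ with $x=z$, $b=j(z)$ and $a=i$. This gives $\rho(\hat R(z)-r_i)\le\tau\le\rho^2$. The payoff is therefore at least $(1-z-\rho)(\hat R(z)-\rho)\ge(1-z)\hat R(z)-2\rho$. ∎

## 3. Conservative Checking Policy

Two obstacles shape the policy.

**Missed opportunities give no feedback.** Posting $\hat x^+$ earns about $\hat V$ outside surprise rounds. However, an action predicted to be degenerate may in fact be profitable at a different share. The principal can miss it forever without seeing a surprise.

**Direct tests are expensive.** Suppose she posts the share at which that action would be profitable. If it is degenerate after all, the agent may fall back to a much smaller reward. She then pays a constant and rules out only a sliver of $K_t$.

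### 3.1. A One-Parameter Family of Checks

For $s\in[0,2]$, define
$$z(s)=\min\{z\in[0,1]:z+\hat R(z)\ge s\},$$
with $z(s)=1$ if the set is empty.

**Definition 2.** A *target* is a pair $(x,y)\in[0,1]^2$ with $(1-x)y>\hat V$. Its *checkpoint*, *depth* and *stake* are, respectively,
$$z=z(x+y),\qquad w=z-x,\qquad D=(1-x)y-(1-z)\hat R(z).$$
A *witness* for the target is a vector $\theta\in K_t$ with $R_\theta(x)\ge y$. A target with a witness is *live*. Let $D_t$ be the supremum of the stakes of live targets, or $0$ if there are none.

The stake is the sum of two nonnegative terms. One is the gain $(1-x)y-\hat V$ that the target promises. The other is the predicted cost $\hat V-(1-z)\hat R(z)$ of visiting its checkpoint. Any $\theta\in K_t$ with $\mathrm{OPT}(\theta)>\hat V$ witnesses the target formed by its optimal share and reward. Hence
$$\mathrm{OPT}(\theta)\le\hat V+D_t\qquad\text{for all }\theta\in K_t.\tag{2}$$

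Call a round a *tie round* if, at some share, $\hat\theta$ has two best responses $a,c$ with $\|\mu_a-\mu_c\|_E>2\tau$. By the triangle inequality, posting that share guarantees a surprise.

Call an action *predicted* if it is a best response of $\hat\theta$ somewhere in $[0,1]$. The sets of shares on which the predicted actions are best responses are closed intervals covering $[0,1]$. So any two predicted actions are linked by a chain of fewer than $n$ ties. Outside tie rounds, therefore,
$$\|\mu_a-\mu_c\|_E\le2n\tau\qquad\text{for all predicted }a,c.\tag{3}$$

The next lemma is the core of the analysis. The stake is at most linear in the depth, and the shortfall of a witness is at least quadratic in it.

**Lemma 3.** *Consider a round that is not a tie round, and a target with stake $D\ge1/T$.*

*(a) $D\le2w$. In particular, $w^2\ge8\rho$.*

*(b) Every witness $\theta$ satisfies $f_{z^+}(\theta)\ge\frac34w^2>\tau$.*

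*(c) If $E$ is thick and $\hat r=\hat R(1)$, then $y-\hat r\ge w/2$ and $\hat r\le2\hat V+8\rho$.*

*Proof.* Since $(1-x)y>\hat V\ge(1-x)\hat R(x)$, we have $x<1$ and $y>\hat R(x)$. Thus $z>x$. Every $z'<z$ satisfies $z'+\hat R(z')<x+y$. Letting $z'$ increase to $z$, we obtain a best response $a$ of $\hat\theta$ at $z$ with
$$r_a\le y-w.\tag{4}$$

(a) Either $z=1$ or $\hat R(z)\ge y-w$. In both cases,
$$D\le(1-x)y-(1-z)(y-w)=w(y+1-z)\le2w .$$
Hence $w^2\ge1/(4T^2)=8\rho$.

(b) Put $p=z^+$ and $j=j(p)$. Let $b$ be a best response of $\theta$ at $x$ with $r_b\ge y$. By (1) and (4),
$$g_b(p,\theta)-g_a(p,\theta)\ge w^2 .$$
Since $a$ is a best response of $\hat\theta$ at $z$, (1) gives $g_a(p,\hat\theta)-g_j(p,\hat\theta)\ge-\rho$. By (3), replacing $\hat\theta$ with $\theta$ changes this difference by at most $2n\tau\le\rho$. Therefore $f_p(\theta)\ge w^2-2\rho\ge\frac34w^2$.

(c) Thickness gives $|\nu|\le\|\nu\|_E/\omega$ for every $\nu$. Let $c$ be a best response of $\hat\theta$ at a share $z'$, and put $\nu=\mu_{j(1)}-\mu_c$. Using $\theta^*\in E\cap\mathbb B$ and (3),
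$$z'(\hat r-r_c)\le\langle\nu,\hat\theta\rangle\le\langle\nu,\theta^*\rangle+\|\nu\|_E\le\frac{2n\tau}\omega+2n\tau\le4\rho .$$
Take $z'=z\ge w$ and $c=a$. Then $\hat r-r_a\le4\rho/w\le w/2$, and (4) gives the first claim. Taking $z'=1/2$ gives $\hat r\le\hat R(1/2)+8\rho\le2\hat V+8\rho$. ∎

### 3.2. Towards the Optimal Regret

**Overview of the algorithm.** The Conservative Checking Policy (ConCP) uses a cutoff $\Delta$. If some live target has stake above $\Delta$, the policy runs a test at once. Otherwise it usually posts the predicted optimum, and it occasionally visits a random checkpoint.

> **Algorithm 1: Conservative Checking Policy (ConCP)**
>
> **Input:** a cutoff $\Delta\in[1/T,1]$ and a probability $q$.
>
> In each round, use the first case that applies, and then run Procedure 1.
>
> 1. *Tie round.* Post a share that guarantees a surprise.
> 2. *Check round* ($D_t>\Delta$). Pick a live target with stake $D\ge\max\{\Delta,D_t/2\}$, and a witness for it. Let $z$ be its checkpoint. If $E$ is thin, post $z^+$. If $E$ is thick, post $1$.
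> 3. *Quiet round* ($D_t\le\Delta$). With probability $1-q$, post $\hat x^+$. With probability $q$, draw $z$ from the distribution of Lemma 7 below and post $z^+$.

Define the *effective number of actions* by
$$m=\begin{cases}1&\text{if }d=2,\\ \min\{n,\ T^{1/(2d-1)}\}&\text{if }d\ge3.\end{cases}$$

**Theorem 1.** *With $\Delta=(mT)^{-1/(2d)}$ and $q$ as chosen in the proof, ConCP has*
$$\mathrm{REG}=O_d\big((mT)^{\frac{d-1}{2d}}\log^2(nT)\big).$$

We treat thin checks, thick checks and quiet rounds in turn. The first two use a packing bound, proved in Appendix A.

**Lemma 4.** *Let $v_1,\dots,v_N$ lie in a ball of radius $1$ in a hyperplane of $\mathbb R^d$, and let $\varepsilon_1,\dots,\varepsilon_N\in(0,1]$. Suppose that for each $k<N$, the point $v_k$ is at distance at least $\varepsilon_k$ from the convex hull of the later points. Then $\sum_k\varepsilon_k^{d/2}=O_d(1)$.*

**Thin checks.** Here the witnesses lie close to one hyperplane.

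**Lemma 5.** *The thin check rounds without a surprise have total loss $O_d(\Delta^{1-d})$.*

*Proof.* Number these rounds $k=1,2,\dots$. Let $\theta_k$, $w_k$ and $f_k$ be the witness, the depth and the shortfall function at the posted share. By (2), Lemma 2(b) and Lemma 3(a), the loss of the $k$th round is at most
$$\hat V+D_t-(1-z)\hat R(z)+2\rho\le3D+2\rho\le7w_k .$$
Moreover, $w_k\ge\Delta/2$.

All these witnesses lie in the ellipsoid of the first such round, which is thin. So they are within $\omega$ of a fixed hyperplane. Their projections $v_k$ onto that hyperplane lie in a ball of radius $1$.

Lemma 3(b) gives $f_k(v_k)\ge\frac34w_k^2-2\omega$. Lemma 2(a) gives $f_k(v_l)\le\tau+2\omega$ for $l>k$, and convexity extends this bound to the hull of the later points. The two bounds differ by at least $\frac34w_k^2-2\rho\ge w_k^2/2$. Since $f_k$ is $2$-Lipschitz, Lemma 4 applies with $\varepsilon_k=w_k^2/4$. Hence
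$$\sum_k7w_k\le7(\Delta/2)^{1-d}\sum_kw_k^d=O_d(\Delta^{1-d}).\qquad∎$$

**Thick checks.** Now the witnesses need not be close to a hyperplane. However, posting $1$ separates a witness from the later ones by a multiplicative gap. This lets us rescale groups of witnesses onto a common hyperplane.

**Lemma 6.** *The thick check rounds without a surprise have total loss $O_d(\Delta^{-d/2}\log^2(2/\Delta))$.*

*Proof.* Consider the $k$th such round, with target $(x,y)$ and witness $\theta_k$. Let $b$ be a best response of $\theta_k$ at $x$ with $r_b\ge y$. Define
$$\sigma_k=1-x,\qquad \eta_k=r_b-\hat r,\qquad \nu_k=\mu_b-\mu_{j(1)} .$$
We have $\sigma_kr_b\ge(1-x)y\ge\max\{\hat V,D\}\ge\Delta$. In particular $\sigma_k\ge\Delta$. By (2), the loss is at most $\hat V+2D\le3\sigma_k$.

We claim that
$$\sigma_k\eta_k\ge\Delta/24.\tag{5}$$
Lemma 3 gives $\eta_k\ge w/2\ge\Delta/4$, which settles the case $\sigma_k\ge1/6$. Since $8\rho\le\Delta$, it also gives $\hat r\le2\hat V+8\rho\le3\sigma_kr_b$. If $\sigma_k<1/6$, then $\eta_k\ge r_b/2$, so $\sigma_k\eta_k\ge\Delta/2$. This proves (5).

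By (5), $\tau\le\sigma_k\eta_k/4$. The optimality of $b$ at $x$, and Lemma 2(a) at $p=1$, give respectively
$$\langle\nu_k,\theta_k\rangle\le(1-\sigma_k)\eta_k,\qquad \langle\nu_k,\theta_l\rangle\ge\eta_k-\tau\ge(1-\sigma_k/4)\eta_k\quad(l>k).\tag{6}$$
Taking $k=1$ shows that every witness but the first has $\|\theta_l\|_\infty\ge\Delta/(11\sqrt d)$. We discard the first round, whose loss is at most $1$.

Group the remaining rounds according to three quantities:

- the power of two $\sigma$ with $\sigma\le\sigma_k<2\sigma$;
- the index and sign of a coordinate of $\theta_k$ of largest absolute value;
- the integer $h\ge0$ with $(1-\sigma/4)^{h+1}<\|\theta_k\|_\infty\le(1-\sigma/4)^h$.

There are $O(\log(2/\Delta))$ values of $\sigma$, and $O_d(\sigma^{-1}\log(2/\Delta))$ groups for each value.

Within a group, rescale $\theta_k$ to a point $v_k$ with $\|v_k\|_\infty=(1-\sigma/4)^{h+1}$. The scaling factor lies in $[1-\sigma/4,1]$. The points $v_k$ lie in $\mathbb B$ and share one coordinate, so they lie in a hyperplane. For $l>k$ in the group, (6) gives
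$$\langle\nu_k,v_k\rangle\le(1-\sigma_k)\eta_k,\qquad\langle\nu_k,v_l\rangle\ge(1-\sigma_k/2)\eta_k .$$
Since $|\nu_k|\le2$, (5) shows that $v_k$ is at distance at least $\Delta/96$ from the hull of the later points of its group. By Lemma 4, the group has $O_d(\Delta^{-d/2})$ rounds. Each has loss at most $6\sigma$. Summing over the groups proves the lemma. ∎

**Quiet rounds.** Call a share $z$ *cheap* if $(1-z)\hat R(z)\ge\hat V-\Delta$. In a quiet round, the checkpoint of every live target is cheap. Say that $z$ *exposes* $\theta$ if $f_{z^+}(\theta)>\tau$. By Lemma 2(a), posting $z^+$ causes a surprise whenever $z$ exposes $\theta^*$.

Let $\gamma(\theta)=\mathrm{OPT}(\theta)-\hat V$. Set $\kappa=2$ if $d=2$, and $\kappa=\min\{n,4/\Delta\}$ otherwise.

**Lemma 7.** *In a quiet round there is a distribution over cheap shares, not depending on $\theta^*$, that exposes each $\theta\in G=\{\theta\in K_t:\gamma(\theta)\ge2/T\}$ with probability at least $\gamma(\theta)/(\kappa\Delta)$.*

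*Proof.* If $G$ is empty, use $\hat x$. Otherwise we give one construction for each possible value of $\kappa$. For $\theta\in G$, let $x_\theta$ be an optimal share and $y_\theta=R_\theta(x_\theta)$. Note that $\gamma(\theta)\le\Delta$ by (2).

*(i) The value $4/\Delta$.* Draw $s$ uniformly from $[0,2]$. Use $z(s)$ if it is cheap, and $\hat x$ otherwise. For each $x\in[x_\theta,x_\theta+\gamma(\theta)/2]$, the pair $(x,y_\theta)$ is a target with witness $\theta$ and stake at least $\gamma(\theta)/2\ge1/T$. Its checkpoint is cheap, and it exposes $\theta$ by Lemma 3(b). The corresponding values $s=x+y_\theta$ have probability $\gamma(\theta)/4$.

*(ii) The value $n$.* For each action $b$ with $r_b\ge\hat V+1/T$, form the target
$$\Big(1-\frac{\hat V+1/T}{r_b},\ r_b\Big).$$
Its stake is at least $1/T$. Let $\mathcal L$ be the list of the live ones. Each $\theta\in G$ witnesses the target with $r_b=y_\theta$, because the share in that target is at least $x_\theta$. So the checkpoint of a uniformly random member of $\mathcal L$ exposes $\theta$ with probability at least $1/n$.

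*(iii) The value $2$, when $d=2$.* It suffices to find at most two checkpoints from $\mathcal L$ that together expose all of $G$.

Suppose $E$ is thick. Take the largest checkpoint $z'$ and put $p=(z')^+$. Each $\theta\in G$ witnesses some $(x,y)\in\mathcal L$, of depth $w\le p-x$. By (1) and Lemma 3(c),
$$f_p(\theta)\ge(p-x)(y-\hat r)\ge w^2/2>\tau .$$

Suppose $E$ is thin. Let $\lambda(\theta)$ be the coordinate of $\theta-\hat\theta$ along the major axis of $E$. The set $G$ is compact, since being a best response is a closed condition in $(x,\theta)$. If $G$ has points with $\lambda\ge0$, let $\theta_+$ minimize $\lambda$ among them. Let $z$ be the checkpoint of a target in $\mathcal L$ that $\theta_+$ witnesses.

Take any $\theta\in G$ with $\lambda(\theta)\ge0$. The segment from $\hat\theta$ to $\theta$ contains a point $\theta'$ with $\lambda(\theta')=\lambda(\theta_+)$. Both $\theta'$ and $\theta_+$ lie in $E$, so $|\theta'-\theta_+|\le2\omega$. Convexity, $f_{z^+}(\hat\theta)=0$ and Lemma 3 give
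$$f_{z^+}(\theta)\ge f_{z^+}(\theta')\ge f_{z^+}(\theta_+)-4\omega\ge6\rho-\rho>\tau .$$
A second checkpoint handles $\lambda\le0$ in the same way. ∎

*Proof of Theorem 1.* Surprise rounds, which include all tie rounds, cost at most $M$ in total. Since $d/2\le d-1$, Lemmas 5 and 6 bound the cost of the other check rounds by $O_d(\Delta^{1-d}\log^2(2/\Delta))$.

Consider a quiet round, and write $\gamma_t=\gamma(\theta^*)$. If there is no surprise, Lemma 2(b) bounds the regret by $\gamma_t+2\rho$, plus $\Delta$ if a random share was drawn. If $\gamma_t\ge2/T$, Lemma 7 shows that a surprise has probability at least $q\gamma_t/(\kappa\Delta)$, given the history and the current actions. There are at most $M$ surprises, so
$$\mathbb E\sum_{t\text{ quiet}}\max\{\gamma_t,0\}\le2+\frac{\kappa\Delta M}{q}.$$
The quiet rounds without a surprise thus cost at most $3+q\Delta T+\kappa\Delta M/q$ in expectation.

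Set $q=\min\{1,\sqrt{\kappa M/T}\}$. If $\kappa M\le T$, this cost is at most $3+2\Delta\sqrt{\kappa MT}$. If $\kappa M>T$, the same bound follows directly from $\gamma_t\le\Delta$. Altogether,
$$\mathrm{REG}\le M+3+2\Delta\sqrt{\kappa MT}+O_d\big(\Delta^{1-d}\log^2(2/\Delta)\big).\tag{7}$$

Our cutoff satisfies $\Delta\in[1/T,1]$. It also gives $\kappa\le4m$, because $\Delta=1/m$ when $m=T^{1/(2d-1)}$. Finally, $\Delta\sqrt{mT}=\Delta^{1-d}=(mT)^{(d-1)/(2d)}$ and $M=O_d(\log(nT))$. ∎

## 4. A Matching Regret Lower Bound

**Theorem 2.** *For every policy, possibly randomized, there are a vector $\theta^*$ and a fixed sequence of action sets on which*
$$\mathrm{REG}=\Omega_d\big((mT)^{\frac{d-1}{2d}}\big).$$

For bounded $m$, this is the bound of Feng, Ma, Peng and Wan (2025). The growth with $m$ is new.

**Overview of the proof.** We build a ladder of actions with known costs and place a possibly degenerate action between each pair of rungs. Each alternative to a null hypothesis makes one of these actions profitable during one block of rounds. The principal must either pay to test most alternatives or risk missing one for a whole block.

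*Proof.* Let $L=1$ if $d=2$, and $L=\min\{\lfloor(n-1)/2\rfloor,\lfloor T^{1/(2d-1)}\rfloor\}$ otherwise. Then $L\ge m/4$. Put
$$\delta=c\,(LT)^{-1/(2d)},\qquad\varepsilon=32\delta^2,$$
where $c\le1/16$ is a sufficiently small positive constant depending only on $d$. Since $L^{2d-1}\le T$, we have $L\delta\le c$.

**Step 1: The ladder.** Let $V=1/2-\delta/8$. For $j=0,\dots,L$, put
$$r_j=\tfrac12+2j\delta\le\tfrac34,\qquad x_j=1-V/r_j\in(0,\tfrac12].$$
The gaps $\ell_j=x_j-x_{j-1}=2\delta V/(r_jr_{j-1})$ lie in $[\delta,4\delta]$. Action $a_j$ has reward $r_j$ and cost $c_j$, where $c_0=0$ and $c_j=c_{j-1}+2\delta x_j\le1/8$.

Among these actions, the agent switches from $a_{j-1}$ to $a_j$ at share $x_j$. The principal earns $1/2$ at share $0$ and at most $1/2$ at every share. She earns at most $V$ at every share $x\ge x_0$.

For $j=1,\dots,L$, add an action $b_j$ with reward $r_{j-1}+\delta$ and cost
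$$\tfrac12(c_{j-1}+c_j)+\delta\ell_j\varphi_j ,$$
where $\varphi_j$ is specified below. There are now $2L+1\le n$ actions. If $\varphi_j>0$, then at every share $b_j$ is worse for the agent than the average of $a_{j-1}$ and $a_j$, so he never takes it.

Suppose $\varphi_j=-1$ and all the other $\varphi$'s are positive. The advantage of $b_j$ over $a_{j-1}$ at share $x$ is $\delta(x-x_{j-1})$. Its advantage over $a_j$ is $\delta(x_j+\ell_j-x)$. So the agent can take $b_j$ only in the *window*
$$W_j=[x_{j-1},\,x_j+\ell_j].$$
He does take it at $x_{j-1}$, where the principal earns $V+\delta(1-x_{j-1})\ge1/2+\delta/4$. All windows lie in $[x_0,1]$. They have length at most $8\delta$ and their left endpoints are at least $\delta$ apart, so each share lies in at most nine of them.

**Step 2: The hypotheses.** Every hypothesis has the form $\theta=(1/2,u)$ with $u\in\mathbb R^{d-1}$ and $|u|\le1/2$. Take a maximal set of unit vectors in $\mathbb R^{d-1}$ with pairwise distances at least $16\delta$. By the usual volume bound, it has $\Omega_d(\delta^{-(d-2)})$ elements. Their pairwise inner products are at most $1-4\varepsilon$.

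Place a scaled copy of this set on each sphere of radius $1/2-i\varepsilon\ge1/4$, for $i=0,1,\dots$. For each resulting point $u$, define the affine function
$$\varphi_u(u')=-1+\frac2\varepsilon\Big(|u|-\Big\langle\frac u{|u|},u'\Big\rangle\Big).$$
Then $\varphi_u(u)=-1$. Moreover, $\varphi_u(u')\ge1$ if $u'$ is the origin, another chosen point of the same sphere, or a point of a smaller sphere.

For small $c$, each sphere carries at least $L$ points. Split them into groups of exactly $L$, discarding at most half. There are $\Omega(\delta^{-2})$ spheres, and hence $\Omega_d(\delta^{-d}/L)$ groups. For small $c$, this number is at least $J=\lfloor\sqrt{T/L}\rfloor$. Keep $J$ groups and order them by nonincreasing radius.

Give each group a block of $H=\lfloor T/J\rfloor$ consecutive rounds. Both $H$ and the number $N=JL$ of retained points are at least $\sqrt{LT}/2$. In the block of the group $\{u_1,\dots,u_L\}$, offer the actions of Step 1, with $\varphi_j=\varphi_{u_j}(u')$ when $\theta=(1/2,u')$. We call $W_j$ the window of $u_j$. Any leftover rounds are *empty*: they offer only one action, with zero reward and zero context.

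These costs come from valid contexts. Each cost has the form $\alpha+\langle\beta,u'\rangle$, with $|\beta|\le8\delta^2/\varepsilon=1/4$ and $0\le\alpha\le1/8+|\beta|/2\le1/4$. The context $(2\alpha,\beta)$ lies in $\mathbb B$.

**Step 3: Testing or missing.** The null instance has $\theta^*=(1/2,0)$, so the agent never takes any $b_j$. Let $Q$ be the number of nonempty rounds in which the posted share is at least $x_0$. The regret on the null instance is at least $\delta\,\mathbb E[Q]/8$. If $\mathbb E[Q]\ge N/18$, it is at least $\delta N/144$.

Suppose instead that $\mathbb E[Q]<N/18$. Say that a retained point is *hit* if a share in its window is posted during its block. The expected number of hit points is at most $9\,\mathbb E[Q]<N/2$. So some point $u$ is hit with probability less than $1/2$.

Consider the instance with $\theta^*=(1/2,u)$. It has the same action sets until the block of $u$ ends, and empty rounds afterward. All its costs are nonnegative, because every $\varphi_j$ that occurs is at least $-1$. Its feedback agrees with the null instance until $u$ is hit or the block ends.

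With probability at least $1/2$, then, the principal earns at most $1/2$ in each of the $H$ rounds of this block. The optimum in these rounds is at least $1/2+\delta/4$. Regret is nonnegative in every round, so the expected regret is at least $\delta H/8$.

In both cases the regret is $\Omega(\delta\sqrt{LT})=\Omega_d((mT)^{(d-1)/(2d)})$. ∎

## 5. Extensions

**High dimensions.** The constant in Theorem 1 is exponential in $d$. A special case of ConCP avoids this and is efficient.

**Proposition 1.** *There is a policy that uses $\mathrm{poly}(d,n)$ arithmetic operations per round and has regret $O\big(d\sqrt{T\log(dnT)}\big)$.*

*Proof.* Take $\Delta=1$. Stakes are at most $1$, so there are no check rounds, and every share is cheap. Use construction (i) of Lemma 7, which is valid for every $d$ with $\kappa=4$. The policy then needs only the ellipsoid and the upper envelope of $n$ lines. The last term of (7) is absent, so the regret is at most $\min\{T,\ M+3+4\sqrt{MT}\}=O(\sqrt{MT})$. ∎

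By Theorem 2, no exponent below $1/2$ holds for all $d$.

**A pessimistic benchmark.** Feng, Ma, Peng and Wan (2025) also compare the principal with the best utility consistent with her feedback, and obtain the rate $T^{1-\Theta(1/d)}$. The total loss of Section 2.2 is a regret of this kind. We can identify its exponent exactly.

**Proposition 2.** *The minimax total loss is $\Omega_d(T^{1-1/d})$ and $O_d(T^{1-1/d}\log^2(nT))$.*

*Proof.* Run ConCP with $q=0$ and $\Delta=T^{-1/d}$. By (2) and Lemma 2(b), a quiet round without a surprise has loss at most $\Delta+2\rho$. Lemmas 1, 5 and 6 bound the remaining rounds.

For the lower bound, use the null instance of Section 4 with $L=1$, $\delta=cT^{-1/d}$ and $T$ blocks of one round each. For small $c$ there are enough points. When the block of $u$ begins, $(1/2,u)$ is consistent with all past feedback. The benchmark is then at least $1/2+\delta/4$, while the payoff is at most $1/2$. ∎

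## 6. Conclusions and Future Work

We have determined the minimax Stackelberg regret with unknown contextual costs, up to logarithmic factors, in every fixed dimension $d\ge2$ and for every $n\ge3$. Degeneracy makes the regret polynomial in $T$, but the exponent always stays below $1/2$.

**Sharper dependence on the dimension?** Our bounds do not match when $d$ grows with $T$. We also do not know whether any logarithmic factor is necessary.

**Unknown rewards and richer contracts.** Our checks use the known rewards and a scalar share. We have not treated unknown rewards, unobserved actions, or contracts with a separate payment for each outcome.

## References

Ai R, Simchi-Levi D, Zhong H (2026) Minimax-optimal online contract design with unrestricted bounded contracts. arXiv:2609.20353.

Bacchiocchi F, Castiglioni M, Marchesi A, Gatti N (2025) Regret minimization for piecewise linear rewards: Contracts, auctions, and beyond. arXiv:2503.01701.

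Cohen MC, Lobel I, Paes Leme R (2020) Feature-based dynamic pricing. *Management Science* 66(11).

Cosson R, Fusco F, Gupta A, Leonardi S, Paes Leme R, Russo M (2026) Contextual online bilateral trade. arXiv:2602.12903.

Dütting P, Guruganesh G, Schneider J, Wang JR (2023) Optimal no-regret learning for one-sided Lipschitz functions. *ICML*.

Feng Y, Ma M, Peng B, Wan Z (2025) Contextual search in principal-agent games: The curse of degeneracy. arXiv preprint.

Feng Y, Ma M, Peng B, Wan Z (2026) Dynamic pricing in two-sided markets: Learning barriers and price differentiation. arXiv:2602.11691.

Feng Y, Tang W, Xu H (2022) No-regret Bayesian recommendation to homogeneous users. arXiv:2202.06135.

Grötschel M, Lovász L, Schrijver A (1988) *Geometric Algorithms and Combinatorial Optimization*. Springer.

Helmbold DP, Littlestone N, Long PM (2000) Apple tasting. *Information and Computation* 161(2).

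Kleinberg R, Leighton T (2003) The value of knowing a demand curve: Bounds on regret for online posted-price auctions. *FOCS*.

Liu A, Paes Leme R, Schneider J (2021) Optimal contextual pricing and extensions. *SODA*.

Minty GJ (1962) Monotone (nonlinear) operators in Hilbert space. *Duke Mathematical Journal* 29(3).

Paes Leme R, Schneider J (2018) Contextual search via intrinsic volumes. *FOCS*.

Zhu B, Bates S, Yang Z, Wang Y, Jiao J, Jordan MI (2023) The sample complexity of online contract design. *EC*. arXiv:2211.05732.

## Appendix A. Omitted Proofs

*Proof of Lemma 1.* Consider a surprise with actions $i$ and $j$, and put $\nu=\mu_i-\mu_j$. Every $\theta\in K_{t+1}$ weakly prefers $i$ to $j$ at the posted share, and $\hat\theta$ weakly prefers $j$ to $i$. Hence $\langle\nu,\theta-\hat\theta\rangle\le0$, so the update preserves containment.

Write $E=\{\theta:(\theta-\hat\theta)^\top A^{-1}(\theta-\hat\theta)\le1\}$, so that $\|\nu\|_E^2=\nu^\top A\nu$. We use the standard facts on central cuts (Grötschel et al. 1988, Chapter 3). The new ellipsoid has volume at most $e^{-1/(2(d+1))}\operatorname{vol}(E)$, and its matrix is
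$$A'=\frac{d^2}{d^2-1}\Big(A-\frac2{d+1}\,\frac{A\nu\nu^\top A}{\nu^\top A\nu}\Big).$$
Inverting gives
$$(A')^{-1}=(1-d^{-2})\Big(A^{-1}+\frac2{d-1}\,\frac{\nu\nu^\top}{\nu^\top A\nu}\Big).$$
Since $|\nu|\le2$ and $\nu^\top A\nu>\tau^2$,
$$\operatorname{tr}\big((A')^{-1}\big)\le(1-d^{-2})\big(\operatorname{tr}(A^{-1})+8/\tau^2\big).$$
By induction, $\operatorname{tr}(A^{-1})\le8d^2/\tau^2$ at all times, and so $\det(A^{-1})\le(8d/\tau^2)^d$. After $k$ surprises, the volume bound gives $\det(A^{-1})\ge e^{k/(d+1)}$. Therefore $k\le M$. ∎

*Proof of Lemma 4.* Work inside the hyperplane, which has dimension $d-1$. Let $P_k$ be the set of points within distance $1$ of $\operatorname{conv}\{v_l:l\ge k\}$. These sets are nested and lie in a ball of radius $2$.

For $k<N$, there is a unit vector $e$ with $\langle e,v_k\rangle\ge\langle e,v_l\rangle+\varepsilon_k$ for all $l>k$. Hence $P_k\setminus P_{k+1}$ contains the cap
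$$\{v_k+u:\ |u|\le1,\ \langle e,u\rangle>1-\varepsilon_k\}.$$
Up to its boundary, this cap contains a cone of height $\varepsilon_k$ over a $(d-2)$-dimensional ball of radius $\sqrt{\varepsilon_k}$. Its volume is therefore $\Omega_d(\varepsilon_k^{d/2})$. The caps are disjoint and lie in $P_1$, so $\sum_{k<N}\varepsilon_k^{d/2}=O_d(1)$. The term with $k=N$ is at most $1$. ∎
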